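\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}

\title[Critical regularity for bilinear estimates]{The critical regularity for bilinear estimates in Besov spaces generated by the Dirichlet Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the critical regularity for the bilinear estimates in Besov spaces generated by the Dirichlet Laplacian on any open set whose complement has positive capacity. In $L^p$ it equals twice the regularity in $L^{2p}(\R^n)$ of the heat semigroup extended by zero. It is at least $2/p$, and it is at most $2+1/p$, as conjectured by Iwabuchi. The upper bound is attained for all $p$ if and only if the gradient estimate for the heat semigroup holds in $L^r$ for all finite $r\ge2$. The proofs combine a comparison with the free heat semigroup, a paraproduct decomposition and an identity of Rellich type.
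\end{abstract}

\maketitle

\section{Introduction}

Estimates for products are a basic tool for treating nonlinear equations in spaces of fractional regularity. We consider the bilinear estimate
\begin{equation}\label{bil}
\|fg\|_{\BB^s_{p,q}}\le C\left(\|f\|_{\BB^s_{p_1,q}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{\BB^s_{p_4,q}}\right),
\end{equation}
where $s>0$ and
\begin{equation}\label{exp}
1\le p,p_1,p_2,p_3,p_4,q\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\end{equation}
Here $\BB^s_{p,q}$ is the inhomogeneous or the homogeneous Besov space generated by the Dirichlet Laplacian $\HH$ on an open set $\Omega\subset\R^n$. The two cases are treated together. We put $I=(0,1]$ in the inhomogeneous case and $I=(0,\infty)$ in the homogeneous case.

On $\R^n$, Bony's paraproduct \cite{Bony} gives \eqref{bil} for all $s>0$. On a domain, Iwabuchi, Matsuyama and Taniguchi \cite{IMT} proved \eqref{bil} for $0<s<2$, assuming the gradient estimate
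\begin{equation}\label{grad}
\|\nabla e^{-t\HH}\|_{L^r(\Omega)\to L^r(\Omega)}\le Ct^{-\frac12},\qquad t\in I,
\end{equation}
with $r=\infty$. They showed that \eqref{bil} fails for some $s\ge2$ in an exterior domain, and left the sharp range open. For the half space, Iwabuchi \cite{Iw} used reflection to find the threshold $s=2+1/p$, in both Besov and Sobolev spaces. He conjectured, in the Sobolev setting, that $2+1/p$ is an upper bound in any domain. For exterior domains we refer to Killip, Visan and Zhang \cite{KVZ}, whose product rule requires $s<1+1/p$, and to \cite{GT,JSYZ}. For abstract operators, Bernicot and Frey \cite{BF}, following \cite{BCF}, deduced the algebra property of bounded Sobolev functions for $0<s<\min\{1,r/p\}$ from the analogue of \eqref{grad}.

Our aim is to find the threshold for \eqref{bil} with no hypothesis on the regularity of $\Omega$ or of the semigroup. As consequences we prove Iwabuchi's conjecture, and we extend the range in \cite{IMT} to the optimal one, $0<s<2+1/p$, under a weaker assumption which is also necessary.\\

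Let us recall the function spaces from \cite{IMT-Besov}. Let $\Omega$ be a non-empty open set of $\R^n$, $n\ge1$, and let $\HH$ be the self-adjoint operator on $L^2(\Omega)$ associated with the form $\int_\Omega|\nabla f|^2\,dx$ on $H^1_0(\Omega)$. Functions on $\Omega$ are always extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. Fix a non-negative $\phi_0\in C_0^\infty(\R)$ supported in $[1/2,2]$ such that the functions $\phi_j=\phi_0(2^{-j}\cdot)$, $j\in\mathbb Z$, sum to $1$ on $(0,\infty)$. Fix $\psi\in C_0^\infty(\R)$ with $\psi(\lambda^2)+\sum_{j\ge1}\phi_j(\lambda)=1$ for $\lambda\ge0$. We write
\[
f_j=\phi_j(\sqrt\HH)f,\qquad S_j=\psi(4^{-j}\HH).
\]

\noindent{\bf Definition (Test functions).}
The space $\XX=\XX(\Omega)$ consists of all $f$ such that $\HH^Mf\in L^1(\Omega)\cap\mathcal D(\HH)$ for every integer $M\ge0$. Its subspace $\mathcal Z$ is defined by requiring that $\|f_j\|_1=O(2^{Mj})$ as $j\to-\infty$ for every $M$. Functions of $\HH$ act on the duals $\XX'$ and $\mathcal Z'$ by transposition.\\

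\noindent{\bf Definition (Besov spaces).}
The spaces $B^s_{p,q}\subset\XX'$ and $\dot B^s_{p,q}\subset\mathcal Z'$ are defined by the norms
\[
\|f\|_{B^s_{p,q}}=\|S_0f\|_p+\big\|\{2^{sj}\|f_j\|_p\}_{j\ge1}\big\|_{\ell^q},\qquad
\|f\|_{\dot B^s_{p,q}}=\big\|\{2^{sj}\|f_j\|_p\}_{j\in\mathbb Z}\big\|_{\ell^q}.
\]
The functions to which we apply these norms belong to $L^1(\Omega)+L^\infty(\Omega)$.\\

We close with a remark on the method. The central quantity is $\int(1-e^{-t\HH}1)|u|^{2p}\,dx$, which measures the size of $u$ near the boundary. Its decay as $t\to0$ governs both the regularity of $u^2$ with respect to $\HH$ and the Euclidean regularity of the zero extension of $u$. Comparing the Dirichlet and the free heat kernels is the method of \cite{KVZ}, and applying the Leibniz rule for $\HH$ to a product of low frequencies is taken from \cite{IMT,BF}. The use of positivity in Proposition \ref{prop:decay} is modelled on Glaeser's inequality, and Proposition \ref{prop:Rellich} rests on a semigroup form of Rellich's identity.

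The results are stated in \S\ref{sec2}, and \S\ref{sec3} collects the tools. In \S\ref{sec4} we relate boundary decay to products, and in \S\ref{sec5} we prove the theorems. In \S\ref{sec6} we say what is left open. Two examples are computed in appendix \ref{appA}.

\section{Statement of results}\label{sec2}

We assume throughout that
\begin{equation}\label{cap}
H^1_0(\Omega)\ne H^1(\R^n),
\end{equation}
that is, $\R^n\setminus\Omega$ has positive capacity. Otherwise $\HH$ is the Laplacian on $\R^n$, and \eqref{bil} holds for all $s>0$.

For $1\le r\le\infty$, let $\alpha_*(r)$ be the supremum of all $\alpha\in[0,2]$ for which there is a constant $C$ such that
\begin{equation}\label{frac}
\|(1-e^{\tau\Delta})e^{-t\HH}f\|_{L^r(\R^n)}\le C\Big(\frac\tau t\Big)^{\frac\alpha2}\|f\|_{L^r(\Omega)},\qquad t\in I,\quad 0<\tau\le t,
\end{equation}
where $\Delta$ is the Laplacian on $\R^n$. For $0<\alpha<2$ this is a fractional gradient estimate: it says that the zero extension of $e^{-t\HH}f$ has norm at most $Ct^{-\alpha/2}\|f\|_r$ in the classical space $\dot B^\alpha_{r,\infty}(\R^n)$. We put
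\[
s_*(p)=2\alpha_*(2p),\qquad 1\le p\le\infty.
\]
This number depends only on $\Omega$, $I$ and $p$.

\begin{thm}\label{thm:main}
Let $\Omega$ be an open set satisfying \eqref{cap}, and assume \eqref{exp}. Then the following assertions hold{\rm:}
\begin{itemize}
\item[(i)] If $0<s<s_*(p)$, then \eqref{bil} holds for any $f\in\BB^s_{p_1,q}\cap L^{p_3}(\Omega)$ and $g\in\BB^s_{p_4,q}\cap L^{p_2}(\Omega)$. In the homogeneous case with $p_2=p_3=\infty$ and $s_*(\infty)=0$, we require in addition that $S_kf\to0$ a.e.\ as $k\to-\infty$.
\item[(ii)] If $s>s_*(p)$, then \eqref{bil} fails, even for $f=g\in\XX$.
\end{itemize}
\end{thm}

The additional requirement in (i) is automatic if $f\in L^\rho(\Omega)$ for some $\rho<\infty$. It cannot be omitted (see appendix \ref{appA}).

\begin{thm}\label{thm:bounds}
Let $\Omega$ be an open set satisfying \eqref{cap}. Then the following assertions hold{\rm:}
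\begin{itemize}
\item[(i)] $2/p\le s_*(p)\le2+1/p$ for any $1\le p\le\infty$.
\item[(ii)] If $s=2+1/p$ and $q<\infty$, then \eqref{bil} fails, even for $f=g\in\XX$.
\item[(iii)] There exists $u\in\XX$ such that $\HH^{s/2}(u^2)\notin L^p(\Omega)$ for any $1\le p<\infty$ and $s\ge2+1/p$.
\end{itemize}
\end{thm}

Since $u$ and $\HH^{s/2}u$ lie in every $L^\rho(\Omega)$, the assertion (iii) proves the conjecture in \cite{Iw}, including the endpoint.

\begin{thm}\label{thm:grad}
Let $\Omega$ be an open set satisfying \eqref{cap}. If \eqref{grad} holds for some $r\in[2,\infty)$, then
\begin{equation}\label{range}
s_*(p)\ge\min\Big\{\frac rp,\ 2+\frac{r/p-2}{r-1}\Big\}.
\end{equation}
Furthermore, the following conditions are equivalent, and they are satisfied if \eqref{grad} holds for $r=\infty${\rm:}
\begin{itemize}
\item[(a)] \eqref{grad} holds for every $r\in[2,\infty)${\rm;}
\item[(b)] $s_*(p)=2+1/p$ for every $p\in[1,\infty]${\rm;}
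\item[(c)] $s_*(\infty)=2$.
\end{itemize}
\end{thm}

Thus the conclusion of \cite{IMT}, namely \eqref{bil} for $0<s<2$ and all exponents, is equivalent to (a), and it always improves to $0<s<2+1/p$. Let us give some examples.

\begin{enumerate}
\item[(1)] On a domain with uniform $C^{2,\theta}$-boundary, \eqref{grad} holds for $r=\infty$ and $t\le1$ (see \cite{FMP}). Hence $s_*(p)=2+1/p$ in the inhomogeneous case.
\item[(2)] On a bounded $C^1$-domain, (a) holds (see \cite[\S2]{IMT} and \cite{JK}). On a convex domain, comparison with a half space and interior estimates give \eqref{grad} for $r=\infty$ and all $t>0$. For these domains $s_*(p)=2+1/p$ in both cases.
\item[(3)] For each $n\ge2$ there is a smooth domain with $s_*(p)=2/p$ for all $p$, in both cases. Thus the lower bound in Theorem \ref{thm:bounds} is also optimal.
\item[(4)] On a smooth exterior domain with $n\ge3$, we have $s_*(p)=\min\{n/p,\,2+1/p\}$ in the homogeneous case.
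\end{enumerate}
The last two statements are proved in appendix \ref{appA}.

\section{Preliminaries}\label{sec3}

We write $P_t=e^{-t\HH}$ and $E_t=e^{t\Delta}$. Their kernels $K_t(x,y)$ and $\gamma_t(x-y)$ satisfy $0\le K_t(x,y)\le\gamma_t(x-y)$, where $K_t$ is extended by zero to $\R^n\times\R^n$. In \S\ref{sec3} and \S\ref{sec4}, elements of $\XX$ are taken to be real-valued.

\subsection{Spectral multipliers and dilations}

\begin{prop}[Theorem 1.1 from \cite{IMT-bdd}]\label{prop:mult}
For any $\phi\in\mathscr S(\R)$ and $1\le p\le q\le\infty$ there is a constant $C$ such that
\[
\|\phi(\theta\HH)\|_{L^p(\Omega)\to L^q(\Omega)}\le C\theta^{-\frac n2(\frac1p-\frac1q)},\qquad\theta>0.
\]
\end{prop}

We use the following consequences freely. First, $f=S_jf+\sum_{k>j}f_k$ in $\XX'$ (see \cite[Lemma 4.5]{IMT-Besov}). By density, the series converges in $L^p$ if $f\in L^p(\Omega)$ and $p<\infty$. Secondly, $\|(\HH f)_j\|_p\simeq4^j\|f_j\|_p$, and for $m=1,2$,
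\begin{equation}\label{block}
\|f_j\|_p\le C\|(1-P_{4^{-j}})^mf\|_p,\qquad \|(1-P_t)^mf_j\|_p\le C\min\{1,4^jt\}^m\|f_j\|_p.
\end{equation}
Summing over $j$, we get
\begin{equation}\label{char}
\|f\|_{B^\sigma_{p,\infty}}\simeq\|f\|_p+\sup_{0<t\le1}t^{-\frac\sigma2}\|(1-P_t)^mf\|_p,\qquad0<\sigma<2m.
\end{equation}
Thirdly, $P_t(L^1\cap L^\infty)\subset\XX$, and
\[
N(u):=\sum_{m=0}^2\big(\|\HH^mu\|_1+\|\HH^mu\|_\infty\big)
\]
is finite for $u\in\XX$. In particular $K_t(\cdot,y)\in\XX$, and $N(K_t(\cdot,y))\le C$ for $1/4<t\le1$ and $y\in\Omega$.

We call $k\in\mathbb Z$, and the dilate $2^k\Omega$, \emph{admissible} if $4^{-k}\in I$. Proposition \ref{prop:mult} holds on every dilate with the same constants. If \eqref{frac} holds on $\Omega$, then it holds for $t\le1$ on every admissible dilate with the same constant. The constants in our estimates depend on the open set only through these two. Hence they are uniform over the admissible dilates.

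For $u\in L^r(\R^n)$ and $0<\alpha<2$ we put
\[
[u]_{\alpha,r}=\sup_{t>0}t^{-\frac\alpha2}\|(1-E_t)u\|_r.
\]
This is an equivalent seminorm of $\dot B^\alpha_{r,\infty}(\R^n)$ (see \cite{Tri}). We need the standard estimates
\begin{align}
\|\nabla^2E_tu\|_r&\le Ct^{\frac\alpha2-1}[u]_{\alpha,r},\label{E1}\\
\|u(\cdot+h)-u\|_r&\le C|h|^\alpha[u]_{\alpha,r}&&(\alpha<1),\label{E2}\\
\|\nabla u\|_r&\le C\|u\|_r^{1-1/\alpha}[u]_{\alpha,r}^{1/\alpha}&&(\alpha>1),\label{E3}\\
[u]_{\alpha-n/r,\infty}&\le C[u]_{\alpha,r}&&(\alpha>n/r),\label{E4}
\end{align}
and the identity
\begin{equation}\label{tele}
1-E_t=\sum_{m\ge1}E_{t_m}(1-E_{t_m}),\qquad t_m=2^{-m}t.
\end{equation}

\subsection{The Leibniz rule on an open set}

\begin{lem}\label{lem:Leib}
Let $u,v\in\XX$ and $2\le r<\infty$. Then, in $\XX'$,
\begin{align}
\HH(uv)&=u\HH v+v\HH u-2\nabla u\cdot\nabla v,\label{Leib}\\
\HH|u|^r&=r|u|^{r-2}\big(u\HH u-(r-1)|\nabla u|^2\big).\label{chain}
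\end{align}
The right members belong to $L^1(\Omega)$, and that of \eqref{chain} has integral zero. Furthermore,
\begin{equation}\label{univ}
\|uv\|_{B^{2/p}_{p,\infty}}+\|u\HH v\|_{B^{2/p}_{p,\infty}}\le CN(u)N(v),\qquad1\le p\le\infty.
\end{equation}
\end{lem}

\begin{proof}
The space $H^1_0\cap L^\infty$ is an algebra containing $\XX$. For $\zeta\in\XX$ we have
\[
\int uv\,\HH\zeta=\int\nabla(uv)\cdot\nabla\zeta=\int\nabla u\cdot\nabla(v\zeta)+\int\nabla v\cdot\nabla(u\zeta)-2\int\zeta\,\nabla u\cdot\nabla v,
\]
which is \eqref{Leib}. Testing $\HH u$ against $r|u|^{r-2}u\zeta$ gives \eqref{chain}, and testing it against $r|u|^{r-2}u$ shows that the integral vanishes. Since $\|\nabla u\|_2^2=\int u\HH u$, \eqref{Leib} yields $\|(uv)_j\|_1\le C4^{-j}N(u)N(v)$. Also $\|(uv)_j\|_\infty\le CN(u)N(v)$. The same bounds hold for $u\HH v$, and H\"older's inequality gives \eqref{univ}.
\end{proof}

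\subsection{Comparison with the free heat semigroup}

Put
\[
D_t=E_t-P_t,\qquad a_t=D_t1=1-P_t1,\qquad \|w\|_{r,t}=\Big(\int_{\R^n}a_t|w|^r\,dx\Big)^{\frac1r}.
\]
The kernel $d_t(x,y)$ of $D_t$ is non-negative and symmetric. We have $0\le a_t\le1$, and $a_t$ decreases to $0$ a.e.\ in $\Omega$ as $t\downarrow0$.

\begin{lem}\label{lem:comp}
Let $1\le r<\infty$ and $t,\tau>0$. Then the following assertions hold{\rm:}
\begin{itemize}
\item[(i)] $E_\tau D_t|w|\le D_{t+\tau}|w|$, $E_\tau a_t\le a_{t+\tau}$ and $a_{2t}\le a_t+E_ta_t$.
\item[(ii)] $\|D_tw\|_r\le\|w\|_{r,t}$. If $r\ge2$, then $\|vD_tw\|_{r/2}\le\|v\|_{r,t}\|w\|_{r,t}$.
\item[(iii)] $|E_tD_tw|\le CE_{3t}(a_t^{1/2}|w|)$.
\item[(iv)] $\|w\|_{1,t}\le\|(1-P_t)w\|_1$ for $w\in L^1(\Omega)$.
\item[(v)] For $w\in L^1(\Omega)$,
\[
\|w\|_{r,t}\le Ct^{\frac1r}\|S_0w\|_r+C\sum_{j\ge1}\min\{1,4^jt\}^{\frac1r}\|w_j\|_r.
\]
\end{itemize}
\end{lem}

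\begin{proof}
The assertion (i) follows from $E_\tau P_t|w|\ge P_{t+\tau}|w|$ and $a_{2t}=a_t+P_ta_t$.

For (ii), H\"older's inequality gives $|D_tw|\le a_t^{1-1/r}(D_t|w|^r)^{1/r}$, and symmetry gives $\int D_t|w|^r=\|w\|_{r,t}^r$. If $r\ge2$, then also $a_t^{1-1/r}\le a_t^{1/r}$.

For (iii), the Schwarz inequality and $d_t(z,y)\le\gamma_t(z-y)$ show that
\[
\int\gamma_t(x-z)d_t(z,y)\,dz\le a_t(y)^{\frac12}\Big(\int\gamma_t(x-z)^2\gamma_t(z-y)\,dz\Big)^{\frac12}=Ca_t(y)^{\frac12}\gamma_{3t}(x-y).
\]

For (iv), we have $\int a_t|w|=\int(|w|-P_t|w|)\le\int(|w|-|P_tw|)$.

By (iv), $S_{j+1}$ maps $L^1(\Omega)$ to $L^1(a_t\,dx)$ with norm at most $C\min\{1,4^jt\}$. It is also bounded on $L^\infty$. Since $w_j=S_{j+1}w_j$ and $S_0w=S_1S_0w$, the Riesz--Thorin theorem gives (v).
\end{proof}

\begin{lem}\label{lem:Poin}
Let $u\in\XX$ and $2\le r<\infty$. Then $\|u\|_{r,t}=o(t^{1/r})$ as $t\to0$, and
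\[
\|u\|_{r,t}\le C\big(t^{\frac12}\|\nabla u\|_{r,t}+t\|\HH u\|_r\big),\qquad t>0.
\]
\end{lem}

\begin{proof}
Let $W$ be the right member of \eqref{chain}. Then $(1-P_t)|u|^r=\int_0^tP_\tau W\,d\tau$ in $L^1$. Since $\int W=0$, integration gives
\[
\|u\|_{r,t}^r=-\int_0^t\!\!\int a_\tau W\,dx\,d\tau.
\]
This is $o(t)$ by dominated convergence. Using $a_\tau\le a_t$ and H\"older's inequality, we also get
\[
\|u\|_{r,t}^2\le Ct\big(\|\nabla u\|_{r,t}^2+\|u\|_{r,t}\|\HH u\|_r\big),
\]
and the second assertion follows.
\end{proof}

\subsection{Properties of the index $\alpha_*(r)$}

The next lemma passes from kernels to operators.

\begin{lem}\label{lem:loc}
Let $m\in\{1,2\}$, $1\le p,p_i\le\infty$, $1/p=\sum_{i=1}^m1/p_i$ and $0<\delta\le1$. Suppose that a function $L(x,y)$, $y=(y_1,\dots,y_m)$, satisfies
\[
|L(x,y)|\le Ae^{-c\sum_i|x-y_i|^2},\qquad\sup_y\|L(\cdot,y)\|_p\le A\delta.
\]
Then, for any $\ep>0$, the $m$-linear operator with kernel $L$ is bounded from $\prod_iL^{p_i}$ to $L^p$, with norm at most $CA\delta^{1-\ep}$. Here $C$ depends only on $n$, $c$ and $\ep$.
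\end{lem}

\begin{proof}
Put $R=\delta^{-\ep/(mn)}$. By the inequalities of H\"older and Young, the part of the kernel where $\max_i|x-y_i|>R$ contributes at most $CAe^{-cR^2/2}\le CA\delta$. Tile $\R^n$ by cubes $Q$ of side $R$. By Minkowski's inequality, the $L^p(Q)$-norm of the remaining part, applied to $(h_i)$, is at most
\[
A\delta\prod_i\|h_i\|_{L^1(3Q)}\le CA\delta R^{mn}\prod_i\|h_i\|_{L^{p_i}(3Q)}.
\]
We conclude by taking the $\ell^p$-norm in $Q$ and using H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:index}
Let $1\le r\le\infty$. Then the following assertions hold{\rm:}
\begin{itemize}
\item[(i)] \eqref{frac} holds for $(\alpha,r)=(2,1)$ and $(0,\infty)$, and the set of $(1/r,\alpha)$ for which it holds is convex. Hence $\alpha_*$ is concave in $1/r$, $\alpha_*(1)=2$ and $\alpha_*(r)\ge2/r$.
\item[(ii)] \eqref{grad} implies \eqref{frac} with $\alpha=1$. If $\alpha_*(r)>1$, then \eqref{grad} holds.
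\item[(iii)] Let $0<\alpha<2$. Suppose that $[K_t(\cdot,y)]_{\alpha,r}\le C$, uniformly in $y$, in $t\in(1/4,1]$ and in the admissible dilates. Then $\alpha_*(r)\ge\alpha$.
\item[(iv)] $\alpha_*(\infty)\ge\alpha_*(r)-n/r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u=P_tf$. By (ii) and (iv) of Lemma \ref{lem:comp},
\[
\|(1-E_\tau)u\|_1\le2\|(1-P_\tau)u\|_1\le C\tau t^{-1}\|f\|_1.
\]
The case $\alpha=0$ is trivial, and convexity is the Riesz--Thorin theorem. This proves (i).

In (ii) we may take $f\in L^1\cap L^\infty$, by approximation. Then $u\in H^1(\R^n)$, and we use $\|(1-E_\tau)u\|_r\le C\tau^{1/2}\|\nabla u\|_r$ and \eqref{E3}, respectively.

For (iii), a dilation reduces \eqref{frac} to the case $t\in(1/4,1]$. We then apply Lemma \ref{lem:loc} to $L(\cdot,y)=(1-E_\tau)K_t(\cdot,y)$ with $\delta=\tau^{\alpha/2}$.

Finally, let $n/r<\alpha<\alpha_*(r)$. Since $K_t(\cdot,y)=P_{t/2}K_{t/2}(\cdot,y)$, the hypothesis of (iii) holds for $(\alpha,r)$. By \eqref{E4} it holds for $(\alpha-n/r,\infty)$, which proves (iv).
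\end{proof}

\section{Boundary decay and products}\label{sec4}

For $u\in\XX$, $0<\alpha<2$ and $2\le r<\infty$ we put
\[
N_{\alpha,r}(u)=N(u)+\sup_{0<t\le1}t^{-\frac\alpha2}\|u\|_{r,t}.
\]
Then $\|u\|_{r,t}\le t^{\alpha/2}N_{\alpha,r}(u)$ for all $t>0$. Writing $1-E_t=(1-P_t)-D_t$ and using Lemma \ref{lem:comp} (ii), we get
\begin{equation}\label{easy}
[u]_{\alpha,r}\le CN_{\alpha,r}(u).
\end{equation}
In this section the constants are locally bounded in the parameters $\alpha$ and $s$ within the stated ranges.

\subsection{From regularity to boundary decay}

\begin{prop}\label{prop:decay}
Let $2\le r<\infty$ and $2/r<\alpha<2$. If \eqref{frac} holds for $t\le1$, then $N_{\alpha,r}(u)\le CN(u)$ for any $u\in\XX$.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{pos}
X(t):=\|u\|_{r,t}\le Ct^{\frac\alpha2}[u]_{\alpha,r}\qquad\text{if }u\in\XX\text{ and }u\ge0.
\end{equation}
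For $0<\ep\le1$ and $h\in\R^n$, put
\[
R_hu=u(\cdot+h)+\ep u(\cdot-h/\ep)-(1+\ep)u.
\]
The operator $R_h$ annihilates affine functions. Split $u=E_\rho u+(1-E_\rho)u$ with $\rho=|h|^2/\ep^2$. Taylor's formula and \eqref{E1} give
\[
\|R_hu\|_r\le C\rho^{\frac\alpha2}[u]_{\alpha,r}\le C\ep^{-2}|h|^\alpha[u]_{\alpha,r}.
\]
Since $u\ge0$, we have $u(x+h)\le(1+\ep)u(x)+|R_hu(x)|$. Taking the norm in $L^r(a_t(x)\gamma_t(h)\,dx\,dh)$, we find that
\[
\Big(\int a_tE_t(u^r)\,dx\Big)^{\frac1r}\le(1+\ep)X(t)+C\ep^{-2}t^{\frac\alpha2}[u]_{\alpha,r}.
\]
By Lemma \ref{lem:comp} (i), $X(2t)^r\le X(t)^r+\int a_tE_t(u^r)$. Hence
\[
X(2t)\le2^{\frac1r}(1+\ep)X(t)+C\ep^{-2}t^{\frac\alpha2}[u]_{\alpha,r}.
\]
We use this at the times $2^{-m}t$ with $\ep=m^{-2}$, for $m=1,\dots,M$. Since $\prod_m(1+m^{-2})<\infty$, we obtain
\[
X(t)\le C2^{\frac Mr}X(2^{-M}t)+Ct^{\frac\alpha2}[u]_{\alpha,r}\sum_{m\ge1}m^42^{m(\frac1r-\frac\alpha2)}.
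\]
The series converges because $\alpha>2/r$. The first term tends to $0$ as $M\to\infty$ by Lemma \ref{lem:Poin}. This proves \eqref{pos}.

For general $u\in\XX$, put $f=|(1+\HH)u|$. Then $|u|\le\int_0^\infty e^{-t}P_tf\,dt$. Each $P_tf$ is a non-negative element of $\XX$, and \eqref{frac} gives $[P_tf]_{\alpha,r}\le C\min\{t,1\}^{-\alpha/2}\|f\|_r$. Since $\alpha<2$, we may integrate \eqref{pos}, applied to $P_tf$, against $e^{-t}dt$. This finishes the proof.
\end{proof}

\subsection{From boundary decay to products}

\begin{lem}\label{lem:der}
Let $2\le r<\infty$, $1<\alpha\le3/2$ and $\beta=\alpha-1$. Let $u,v\in\XX$ satisfy $N_{\alpha,r}(u),N_{\alpha,r}(v)\le1$, and put $F=\partial_iu$, $G=\partial_iv$. Then, for $0<t\le1$,
\begin{equation}\label{der1}
\|G\|_r+[G]_{\beta,r}+t^{-\frac\beta2}\|G\|_{r,t}\le C,
\end{equation}
\begin{equation}\label{der2}
\|F(1-P_t)G\|_{r/2}\le Ct^\beta.
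\end{equation}
\end{lem}

\begin{proof}
We combine \eqref{tele} with the bound $|\nabla E_\tau w|\le C\tau^{-1/2}E_{2\tau}|w|$, the identity $1-E_\tau=(1-P_\tau)-D_\tau$ and Lemma \ref{lem:comp} (i). This gives
\begin{equation}\label{point}
|(1-E_t)G|\le C\sum_{m\ge1}t_m^{-\frac12}\Big(E_{2t_m}|(1-P_{t_m})v|+D_{3t_m}|v|\Big).
\end{equation}
By Lemma \ref{lem:comp} (ii), the $L^r$-norm of the right member is at most $C\sum_m(t_m^{1/2}+t_m^{\beta/2})\le Ct^{\beta/2}$. Since $\|E_1G\|_r\le C\|v\|_r$, this bounds $\|G\|_r$ and $[G]_{\beta,r}$. By Jensen's inequality and Lemma \ref{lem:comp} (i),
\[
\|E_tG\|_{r,t}^r\le Ct^{-\frac r2}\int a_tE_{2t}|v|^r\le Ct^{-\frac r2}\|v\|_{r,3t}^r\le Ct^{\frac{\beta r}2}.
\]
Thus \eqref{der1} holds, and it holds for $F$ as well. Now \eqref{point} and Lemma \ref{lem:comp} (ii) yield
\begin{align*}
\|F(1-E_t)G\|_{r/2}&\le C\sum_{m\ge1}\Big(t_m^{\frac12}\|F\|_r+t_m^{-\frac12}\|F\|_{r,3t_m}\|v\|_{r,3t_m}\Big)\le C(t^{\frac12}+t^\beta),\\
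\|FD_tG\|_{r/2}&\le\|F\|_{r,t}\|G\|_{r,t}\le Ct^\beta.
\end{align*}
Since $\beta\le1/2$, we get \eqref{der2}.
\end{proof}

For $F,G\in L^2(\Omega)$ we put
\begin{equation}\label{Gamma}
\Gamma_t(F,G)=F(1-P_t)G+G(1-P_t)F-(1-P_t)(FG).
\end{equation}
Expanding the product under the integral sign, one checks that
\begin{equation}\label{Gamma2}
\Gamma_t(F,G)(x)=(a_tFG)(x)+\int K_t(x,y)\big(F(x)-F(y)\big)\big(G(x)-G(y)\big)\,dy.
\end{equation}

\begin{prop}\label{prop:prod}
Let $1\le p<\infty$, $r=2p$, $0<\alpha\le1+1/r$ and $\alpha\ne1$. Then
\[
\|uv\|_{B^{2\alpha}_{p,\infty}}\le CN_{\alpha,r}(u)N_{\alpha,r}(v),\qquad u,v\in\XX.
\]
\end{prop}

\begin{proof}
We may assume that $N_{\alpha,r}(u)=N_{\alpha,r}(v)=1$. Let $t\le1$. For $0<\beta<1$, it follows from \eqref{Gamma2}, $K_t\le\gamma_t$ and \eqref{E2} that
\begin{equation}\label{Gamma3}
\|\Gamma_t(F,G)\|_p\le\|F\|_{r,t}\|G\|_{r,t}+Ct^\beta[F]_{\beta,r}[G]_{\beta,r}.
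\end{equation}

{\bf The case $\alpha<1$.} By \eqref{easy} and \eqref{Gamma3} with $\beta=\alpha$, we have $\|\Gamma_t(u,v)\|_p\le Ct^\alpha$. The terms $u(1-P_t)v$ and $v(1-P_t)u$ have $L^p$-norm at most $Ct$. Hence $\|(1-P_t)(uv)\|_p\le Ct^\alpha$ by \eqref{Gamma}, and we apply \eqref{char}.

{\bf The case $\alpha>1$.} Put $\beta=\alpha-1$, $F=\partial_iu$ and $G=\partial_iv$. By Lemma \ref{lem:der}, \eqref{Gamma} and \eqref{Gamma3}, we have $\|(1-P_t)(FG)\|_p\le Ct^\beta$. Thus $\nabla u\cdot\nabla v$ is bounded in $B^{2\beta}_{p,\infty}$. So are $u\HH v$ and $v\HH u$, by \eqref{univ} and $2\beta\le1/p$. Therefore \eqref{Leib} gives $\|(uv)_j\|_p\le C2^{-(2+2\beta)j}$ for $j\ge1$, as required.
\end{proof}

\subsection{From products to regularity}

\begin{prop}\label{prop:conv}
Let $1\le p\le\infty$, $r=2p$ and $u\in\XX$. Put $M=N(u)^2+\|u^2\|_{B^s_{p,\infty}}$. Then the following assertions hold{\rm:}
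\begin{itemize}
\item[(i)] If $0<s<2$, then $[u]_{s/2,r}^2\le CM$.
\item[(ii)] If $p<\infty$ and $2<s<2+2/p$, then $N_{s/2,r}(u)^2\le CM$, and hence $[u]_{s/2,r}^2\le CM$. If moreover $2^{sj}\|(u^2)_j\|_p\to0$ as $j\to\infty$, then $\|u\|_{r,t}=o(t^{s/4})$ as $t\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $t\le1$. By \eqref{Gamma2} we have $0\le a_tu^2\le\Gamma_t(u,u)$. If $s<2$, then \eqref{Gamma} and \eqref{char} give
\[
\|a_t^{1/2}u\|_r^2\le2\|u(1-P_t)u\|_p+\|(1-P_t)u^2\|_p\le CMt^{\frac s2}.
\]
By Lemma \ref{lem:comp} (iii),
\[
\|E_t(1-E_t)u\|_r\le t\|\HH u\|_r+C\|a_t^{1/2}u\|_r\le CM^{\frac12}t^{\frac s4}.
\]
Now (i) follows from \eqref{tele}.

We turn to (ii). The function $w=|\nabla u|^2=u\HH u-\frac12\HH(u^2)$ satisfies $\|S_0w\|_p\le C\|w\|_1\le CN(u)^2$. By \eqref{univ},
\[
\|w_j\|_p\le C2^{-\frac{2j}p}N(u)^2+C4^j\|(u^2)_j\|_p,\qquad j\ge1.
\]
Since $0<s-2<2/p$, Lemma \ref{lem:comp} (v) yields
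\[
\|\nabla u\|_{r,t}^2=\|w\|_{p,t}\le CMt^{\frac{s-2}2}.
\]
Under the additional hypothesis, the same sum is $o(t^{(s-2)/2})$. As $s<4$, both assertions follow from Lemma \ref{lem:Poin}.
\end{proof}

\subsection{A universal limit on the boundary decay}

The assumption \eqref{cap} enters through the following proposition.

\begin{prop}\label{prop:Rellich}
There exists $u\in\XX$ such that
\begin{equation}\label{low}
\limsup_{t\to0}t^{-\frac12(1+\frac1r)}\|u\|_{r,t}>0\qquad\text{for any }2\le r<\infty.
\end{equation}
Furthermore, $\alpha_*(r)\le1+1/r$ for any $2\le r\le\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:comp} (iv), every $u\in\XX$ satisfies $\|u\|_{1,t}\le t\|\HH u\|_1$. The exponent $\frac12(1+\frac1r)$ is affine in $1/r$ and equals $1$ at $r=1$. Hence, by H\"older's inequality, \eqref{low} for $r=2$ implies \eqref{low} for all $r\ge2$.

Suppose, to the contrary, that $\|u\|_{2,t}=o(t^{3/4})$ for every $u\in\XX$. Then $\|\nabla u\|_{2,t}=O(t^{1/4})$ by \eqref{der1}. Let $u,v\in\XX$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\R^n)$. Since $\partial_i$ is skew-symmetric on $H^1(\R^n)$ and commutes with $E_t$, we have
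\[
(\partial_iu,(1-E_t)v)+((1-E_t)u,\partial_iv)=0.
\]
Therefore, by Lemma \ref{lem:comp} (ii),
\[
(\partial_iu,(1-P_t)v)+((1-P_t)u,\partial_iv)=(\partial_iu,D_tv)+(D_tu,\partial_iv)=o(t).
\]
Dividing by $t$ and letting $t\to0$, we get
\[
(\partial_iu,\HH v)=-(\HH u,\partial_iv)=(\partial_i\HH u,v).
\]
The space $\XX$ is dense in $L^2(\Omega)$ and invariant under $P_t$, so it is a core for $\HH$. Hence $\partial_iu\in\mathcal D(\HH)\subset H^1_0(\Omega)$ for all $i$.

Thus every $u\in\XX$ belongs to $H^2(\R^n)$ and satisfies $-\Delta u=\HH u$ on the whole of $\R^n$. By uniqueness for the heat equation in $L^2(\R^n)$, we have $P_tu=E_tu$. If $0\le u\in C_0^\infty(\Omega)$ and $u\ne0$, then $E_tu>0$ everywhere, so $\R^n\setminus\Omega$ has measure zero. By density, $P_t=E_t$ on $L^2(\R^n)$. The form domains then coincide, which contradicts \eqref{cap}. This proves \eqref{low}.

For $r<\infty$, the bound on $\alpha_*(r)$ follows from \eqref{low} and Proposition \ref{prop:decay}. Finally, concavity gives $1+\frac12\alpha_*(\infty)\le\alpha_*(2)\le\frac32$.
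\end{proof}

\section{Proof of the theorems}\label{sec5}

Theorem \ref{thm:bounds} (i) is contained in Lemma \ref{lem:index} (i) and Proposition \ref{prop:Rellich}.

\subsection{Proof of Theorem \ref{thm:main} (i)}

We begin with the high frequencies of a product of low frequencies.

\begin{lem}\label{lem:one}
Let $1\le p,p_1,p_2\le\infty$, $1/p=1/p_1+1/p_2$ and $0<\sigma<s_*(p)$. Let $k$ be admissible, and let $F\in L^{p_1}(\Omega)$ and $G\in L^{p_2}(\Omega)$ satisfy $F=S_{k+1}F$ and $G=S_{k+1}G$. Then
\[
\|(FG)_j\|_p\le C2^{-\sigma(j-k)}\|F\|_{p_1}\|G\|_{p_2}\qquad\text{for any }j\ge k.
\]
\end{lem}

\begin{proof}
Passing to $2^k\Omega$, we may take $k=0$. Fix $\sigma'\in(\sigma,s_*(p))$ with $\sigma'\ne2$. We claim that
\begin{equation}\label{one}
\|uv\|_{B^{\sigma'}_{p,\infty}}\le CN(u)N(v)\qquad\text{for real }u,v\in\XX.
\end{equation}
If $\sigma'\le2/p$, this follows from \eqref{univ}. If $\sigma'>2/p$ and $p<\infty$, it follows from Propositions \ref{prop:decay} and \ref{prop:prod} with $\alpha=\sigma'/2$. These apply because $\alpha<\alpha_*(2p)\le1+1/(2p)$. If $p=\infty$, choose $\tilde p<\infty$ such that $\sigma'+n/\tilde p<s_*(\infty)$. By concavity and $\alpha_*(1)=2$, we have $s_*(\infty)\le s_*(\tilde p)$. So we can use the finite case and the embedding $B^{\sigma'+n/\tilde p}_{\tilde p,\infty}\subset B^{\sigma'}_{\infty,\infty}$, which follows from Proposition \ref{prop:mult}.

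Let $\tau=4^{-j}\le1$, and put
\[
L(\cdot,y_1,y_2)=(1-P_\tau)^2\big(K_1(\cdot,y_1)K_1(\cdot,y_2)\big).
\]
Since $\sigma'<4$, \eqref{one} and \eqref{char} give $\|L(\cdot,y_1,y_2)\|_p\le C2^{-\sigma'j}$. The Gaussian bound required in Lemma \ref{lem:loc} follows from $K_t\le\gamma_t$. Hence
\[
\|(1-P_\tau)^2(P_1F'\cdot P_1G')\|_p\le C2^{-\sigma j}\|F'\|_{p_1}\|G'\|_{p_2}.
\]
We take $F'=e^\HH\psi(\HH/4)F$ and $G'=e^\HH\psi(\HH/4)G$. Then $P_1F'=F$ and $P_1G'=G$, and the lemma follows from Proposition \ref{prop:mult} and \eqref{block}.
\end{proof}

Let $f,g$ be as in the theorem, fix $\sigma\in(s,s_*(p))$, and put
\[
b_k=\|f_k\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|g_k\|_{p_4}.
\]
Since $s>0$, the series $f-S_jf=\sum_{k>j}f_k$ and $g-S_jg=\sum_{k>j}g_k$ converge in $L^{p_1}$ and $L^{p_4}$, respectively. For admissible $\ell\le j$ we write
\[
fg-S_\ell f\,S_\ell g=(f-S_jf)g+S_jf\,(g-S_jg)+\sum_{k=\ell+1}^j\big(f_k\,S_kg+S_{k-1}f\,g_k\big).
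\]
In particular $fg\in L^p+L^\infty$. We apply H\"older's inequality to the first two terms and Lemma \ref{lem:one} to the sum. This gives
\begin{equation}\label{sum}
\|(fg-S_\ell f\,S_\ell g)_j\|_p\le C\sum_{k>j}b_k+C\sum_{\ell<k\le j}2^{-\sigma(j-k)}b_k.
\end{equation}
Since $0<s<\sigma$, the right member multiplied by $2^{sj}$ is bounded by the convolution of $\{2^{sk}b_k\}_{k>\ell}$ with a fixed sequence in $\ell^1$.\\

{\bf The inhomogeneous case.} Take $\ell=0$. By Lemma \ref{lem:one} and $\|f\|_{p_1}\le C\|f\|_{B^s_{p_1,q}}$,
\[
\|S_0(fg)\|_p+2^{\sigma j}\|(S_0f\,S_0g)_j\|_p\le C\|f\|_{B^s_{p_1,q}}\|g\|_{p_2},\qquad j\ge1.
\]
Together with \eqref{sum} and Young's inequality, this proves \eqref{bil}.\\

{\bf The homogeneous case.} We claim that $(S_\ell f\,S_\ell g)_j\to0$ weakly* in $L^\infty$ as $\ell\to-\infty$. If $p_2$ or $p_3$ is finite, then
\[
\|S_\ell f\,S_\ell g\|_\infty\le C2^{\ell n(\frac1{p_2}+\frac1{p_3})}\|f\|_{p_3}\|g\|_{p_2}\to0.
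\]
If $p_2=p_3=\infty$ and $s_*(\infty)>0$, we use Lemma \ref{lem:one} with $p=\infty$. In the remaining case, $S_\ell f\,S_\ell g\to0$ boundedly a.e.\ by hypothesis, and $\phi_j(\sqrt\HH)$ is weakly* continuous on $L^\infty$. This proves the claim.

Testing against $C_0^\infty(\Omega)$, we see that $\|(fg)_j\|_p$ is bounded by the right member of \eqref{sum} with $\ell=-\infty$. Young's inequality again gives \eqref{bil}. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii) and Theorem \ref{thm:bounds}}

Suppose that \eqref{bil} holds for all $f=g\in\XX$. Let $k$ be admissible, and let $u=K_t(\cdot,y)$ be the heat kernel of $2^k\Omega$, with $1/4<t\le1$. By Proposition \ref{prop:mult}, the function $U=u(2^k\cdot)\in\XX(\Omega)$ satisfies
\[
\|U\|_\rho\le C2^{-\frac{kn}\rho},\qquad\|U\|_{\BB^s_{\rho,q}}\le C2^{ks-\frac{kn}\rho},\qquad1\le\rho\le\infty.
\]
Since $\|(U^2)_{j+k}\|_p=2^{-kn/p}\|(u^2)_j\|_p$, the estimate \eqref{bil} yields $\|u^2\|_{B^s_{p,\infty}}\le C$ on $2^k\Omega$, uniformly in $k$, $t$ and $y$. The same bound holds for any smaller $s$. By Proposition \ref{prop:conv} and Lemma \ref{lem:index} (iii), we conclude that
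\begin{equation}\label{nec}
s_*(p)\ge\min\{s,\,2+2/p\}.
\end{equation}

From now on, $u$ denotes the function in Proposition \ref{prop:Rellich}.\\

{\bf The case $p<\infty$.} Since $s_*(p)\le2+1/p$, \eqref{nec} forces $s\le s_*(p)$. This is Theorem \ref{thm:main} (ii). Next, \eqref{low} and Proposition \ref{prop:conv} (ii) show that
\begin{equation}\label{lim}
\limsup_{j\to\infty}2^{(2+\frac1p)j}\|(u^2)_j\|_p>0\qquad\text{for any }1\le p<\infty.
\end{equation}
Hence $u^2\notin\BB^{2+1/p}_{p,q}$ for $q<\infty$, while the right member of \eqref{bil} is finite for $f=g=u$. This is Theorem \ref{thm:bounds} (ii). If $h=\HH^{s/2}(u^2)\in L^p(\Omega)$, then $2^{sj}\|(u^2)_j\|_p\le C\|h_j\|_p\to0$ as $j\to\infty$. For $s\ge2+1/p$ this contradicts \eqref{lim}, which proves Theorem \ref{thm:bounds} (iii).\\

{\bf The case $p=\infty$.} By \eqref{nec}, it remains to exclude that \eqref{bil} holds with $s>2$, or with $s=2$ and $q<\infty$. Suppose that it does. Then
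\begin{equation}\label{small}
4^j\|(u^2)_j\|_\infty\to0\qquad\text{as }j\to\infty.
\end{equation}
By \eqref{nec} we have $\alpha_*(\infty)=1$, and so $\alpha_*(2)=3/2$ by concavity. Hence, by Proposition \ref{prop:decay}, $A_\alpha:=N_{\alpha,2}(u)$ is finite for $5/4\le\alpha<3/2$. In what follows $C$ may depend on $u$, but not on $\alpha$.

Proposition \ref{prop:prod} gives $\|u^2\|_{B^{2\alpha}_{1,\infty}}\le CA_\alpha^2$. By \eqref{small} and H\"older's inequality, $\|u^2\|_{B^{1+\alpha}_{2,\infty}}\le CA_\alpha$. Proposition \ref{prop:conv} (ii) with $p=2$ then gives $\|u\|_{4,t}^2\le C(1+A_\alpha)t^{(1+\alpha)/2}$. Since $\|u\|_{1,t}\le Ct$, we obtain for $t\le1$
\[
\|u\|_{2,t}\le\|u\|_{1,t}^{\frac13}\|u\|_{4,t}^{\frac23}\le C(1+A_\alpha)^{\frac13}t^{\frac12+\frac\alpha6}\le C(1+A_\alpha)^{\frac13}t^{\frac\alpha2}.
\]
Thus $A_\alpha\le C(1+A_\alpha)^{1/3}$, and so $A_\alpha$ is bounded as $\alpha\uparrow3/2$. It follows that $N_{3/2,2}(u)<\infty$, and Proposition \ref{prop:prod} gives $\|(u^2)_j\|_1\le C2^{-3j}$. Combining this with \eqref{small}, we get $\|(u^2)_j\|_2=o(2^{-5j/2})$, which contradicts \eqref{lim} for $p=2$. The proofs of Theorems \ref{thm:main} and \ref{thm:bounds} are complete. \qed

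\subsection{Proof of Theorem \ref{thm:grad}}

We use Lemma \ref{lem:index}. If \eqref{grad} holds, then $\alpha_*(r)\ge1$. Concavity, together with $\alpha_*(1)=2$ and $\alpha_*(\infty)\ge0$, gives \eqref{range}.

Assume (a). Letting $r\to\infty$ in \eqref{range} and in $\alpha_*(\infty)\ge1-n/r$, we get $s_*(p)\ge2+1/p$ for all $p$. With Theorem \ref{thm:bounds} (i) this is (b). Clearly (b) implies (c). If (c) holds, then concavity gives $\alpha_*(r)\ge1+1/r>1$ for $r<\infty$, and (a) follows. Finally, \eqref{grad} for $r=\infty$ gives $\alpha_*(\infty)\ge1$, and hence (c). \qed

\section{A final remark}\label{sec6}

Theorem \ref{thm:main} decides \eqref{bil} for every $s\ne s_*(p)$. At $s=s_*(p)$ we have proved only Theorem \ref{thm:bounds} (ii). In particular, on the domains considered in \cite{IMT}, the one case not settled here is $s=2+1/p$ with $q=\infty$. For the Sobolev spaces generated by $\HH$ we have proved the negative result, and we do not claim an analogue of Theorem \ref{thm:main} (i).

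\appendix
\section{Two examples}\label{appA}

\subsection{A domain with $s_*(p)=2/p$}

Let $n\ge2$ and $x=(x',x'')\in\R^2\times\R^{n-2}$. Put $z_m=(4m,0)$, $\ep_m=2^{-m-2}$ and
\[
\Omega=\{x\in\R^n\mid|x'-z_m|>\ep_m\text{ for all }m\ge1\}.
\]
Suppose that $\alpha_*(r)>2/r$ for some $r\in[2,\infty]$. The function $\alpha_*(\rho)-2/\rho$ is non-negative and concave in $1/\rho$. Hence it is positive and continuous for $1<\rho<\infty$, and so $\alpha_*(\rho)>1$ for some $\rho\in(2,\infty)$. By Lemma \ref{lem:index} (ii), \eqref{grad} holds in $L^\rho$ for $t\le1$. Integrating against $e^{-t}dt$ and using the semigroup property for $t>1$, we get
\begin{equation}\label{res}
\|\nabla u\|_\rho\le C\|(1+\HH)u\|_\rho
\end{equation}
for $u\in\mathcal D(\HH)$ with $(1+\HH)u\in L^\rho$.

Take $\chi_1\in C_0^\infty(\{|x'|<1\})$ equal to $1$ for $|x'|\le1/2$, and a non-zero $\chi_2\in C_0^\infty(\R^{n-2})$, with $\chi_2=1$ if $n=2$. The functions
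\[
u_m(x)=\chi_1(x'-z_m)\chi_2(x'')\frac{\log(|x'-z_m|/\ep_m)}{\log(1/\ep_m)},\qquad x\in\Omega,
\]
belong to $\mathcal D(\HH)$. Since the logarithm is harmonic, $\|(1+\HH)u_m\|_\rho\le C$. On the other hand,
\[
\|\nabla u_m\|_\rho\ge c\,\ep_m^{\frac2\rho-1}/\log(1/\ep_m)\to\infty.
\]
This contradicts \eqref{res}. Therefore $s_*(p)=2/p$ for all $p$, for either choice of $I$.

\subsection{Exterior domains}

Let $n\ge3$ and $I=(0,\infty)$, and let $\Omega$ be the connected exterior of a smooth bounded domain. We show that $\alpha_*(r)=\min\{n/r,\,1+1/r\}$ for $2\le r\le\infty$.

{\bf The lower bound.} Let $r<\infty$, and let $\alpha$ be the above minimum. By \cite{FMP}, \eqref{grad} holds in $L^\infty$ for $t\le1$. Hence \eqref{frac} holds for $t\le1$ by Lemma \ref{lem:index} (i) and (ii).

Let $t\ge1$, $\|f\|_r=1$ and $u=P_tf=P_{1/2}P_{t-1/2}f$. Then $\|u\|_\infty+\|\nabla u\|_\infty\le Ct^{-n/(2r)}$, and so
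\[
|u|\le Ct^{-\frac n{2r}}\min\{1,d\},\qquad d(x)=\operatorname{dist}(x,\R^n\setminus\Omega).
\]
Comparison with an inscribed ball gives $a_\tau\le Ce^{-cd^2/\tau}$. Hence $\int a_\tau\min\{1,d\}^r\le C\tau^{(r+1)/2}$ for $\tau\le1$. Lemma \ref{lem:comp} (i) gives $\int a_{2\tau}\le2\int a_\tau$, so that $\int a_\tau\le C\tau$ for $\tau\ge1$. Therefore, for $\tau\le t$,
\[
\|(1-E_\tau)u\|_r\le C\frac\tau t+\|u\|_{r,\tau}\le C\frac\tau t+Ct^{-\frac n{2r}}\min\big\{\tau^{\frac12(1+\frac1r)},\tau^{\frac1r}\big\}\le C\Big(\frac\tau t\Big)^{\frac\alpha2}.
\]

{\bf The upper bound.} By Proposition \ref{prop:Rellich}, it suffices to exclude $\alpha_*(r)>n/r$. In that case $\alpha_*(\infty)>0$ by Lemma \ref{lem:index} (iv). By \eqref{frac} and \eqref{E2}, a H\"older seminorm of $P_t1$ on $\R^n$ then tends to $0$ as $t\to\infty$. Since $P_t1$ vanishes on the obstacle, $P_t1\to0$ pointwise. However, if the obstacle lies in $\{|x|<R\}$, the maximum principle gives $P_t1\ge1-(R/|x|)^{n-2}$ for $|x|>R$. This is a contradiction.\\

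This example also shows that the additional requirement in Theorem \ref{thm:main} (i) is needed. The function $h=\lim_{t\to\infty}P_t1$ is bounded, harmonic and non-constant in $\Omega$, and $P_th=h$. By \eqref{block}, $h_j=0$ for all $j$. So the right member of \eqref{bil} vanishes for $f=g=h$ and $p_2=p_3=\infty$. If the left member vanished too, then $h^2=S_\ell(h^2)$ for all $\ell$. Letting $\ell\to-\infty$, we would get $\HH(h^2)=0$, whereas $\Delta(h^2)=2|\nabla h|^2\not\equiv0$.

\end{document}
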